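\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\widetilde{\alpha}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Lee's formulas for the minimal exponents of semi-quasihomogeneous and Khovanskii non-degenerate complete intersections, and we weaken the hypotheses in the Khovanskii case.
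\end{abstract}

\title[Minimal exponents by division]{A short proof of the formulas for the minimal exponents of non-degenerate complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Bernstein--Sato polynomial of a nonempty hypersurface $Z$ in a smooth complex variety is divisible by $s+1$. Saito's \emph{minimal exponent} $\al(Z)$ is the smallest $\alpha$ such that $-\alpha$ is a root of the quotient \cite{Sai93}. Using the $V$-filtration, Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO24} defined $\al(Z)$ for local complete intersections of any codimension. It refines the log canonical threshold, and it detects higher Du Bois and higher rational singularities (see \cite{CDMO24} and \cite{CDM24}).

For an isolated Newton non-degenerate hypersurface singularity, the minimal exponent can be read off from the Newton polyhedron (see \cite{Var82}, \cite{EL82}, and \cite{Sai88}). In higher codimension, homogeneous equations were treated in \cite[Example 4.23]{CDMO24} and \cite[Theorem 1.1]{CDM25}, and a partial result for weighted homogeneous equations is \cite[Corollary D]{CDO25}. Lee \cite[Theorems 1.1--1.3]{Lee26a} then obtained formulas for semi-quasihomogeneous and Khovanskii non-degenerate complete intersections. In this paper we prove these three theorems by one direct argument.

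Throughout, let $R=\C[x_1,\dots,x_n]$ and $\fm=(x_1,\dots,x_n)$, let $f_1,\dots,f_r\in\fm^2$ be nonzero, and let $Z\subset\A^n$ be the subscheme that they define. We put
$$
g=z_1f_1+\cdots+z_rf_r\in R[z_1,\dots,z_r].
$$

\begin{theorem}\label{weighted}
Grade $R$ by $\deg x_j=w_j$, where the $w_j$ are positive integers. Let $\bar f_i$ be the nonzero homogeneous component of $f_i$ of lowest degree, let $d_i$ be its degree, and assume that $d_1\leq\cdots\leq d_r$. Suppose that $V(\bar f_1,\dots,\bar f_i)$ is a complete intersection of codimension $i$ with an isolated singularity at $0$ whenever $i=r$ or $d_i<d_{i+1}$. Then $Z$ is a complete intersection of codimension $r$ near $0$, and
$$
\al_0(Z)=\min_{1\leq i\leq r}\Big\{i+\tfrac{1}{d_i}(w_1+\cdots+w_n-d_1-\cdots-d_i)\Big\}.
$$
\end{theorem}

The other two theorems concern the Newton polyhedra $P(f_i)=\Conv(\supp f_i)+\R^n_{\geq0}$ and $P(g)\subset\R^{r+n}$. Let $\pi_i\colon\R^{r+n}\to\R^{r-1+n}$ forget the $z_i$-coordinate. Given polyhedra $P_1,\dots,P_r$, we call a nonempty set $I\subset\{1,\dots,r\}$ \emph{closed} if $k\in I$ and $P_i\supset P_k$ together imply $i\in I$. Khovanskii non-degeneracy is recalled in Section \ref{nondeg}.

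\begin{theorem}\label{khovanskii}
Suppose that $Z$ is a complete intersection of codimension $r$ near $0$, and that $(f_i)_{i\in I}$ is Khovanskii non-degenerate for every $I$ that is closed with respect to $P(f_1),\dots,P(f_r)$. Then
\begin{equation}\label{diagonal formula}
\al_0(Z)=1/\min\Big\{t>0\ \big|\ (t,\dots,t)\in\bigcap_{i=1}^r\pi_i^{-1}(\pi_i(P(g)))\Big\}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{Lee26a}, where non-degeneracy is required for all $I$. For $v\in\R^n_{\geq0}$ and a polyhedron $P\subset\R^n_{\geq0}$, put $|v|=v_1+\cdots+v_n$ and $d(v,P)=\min_{u\in P}v\cdot u$.

\begin{theorem}\label{nested}
Let $P_i=P(f_i)$. Suppose that $Z$ is a complete intersection of codimension $r$ near $0$, that $P_1\supset\cdots\supset P_r$, and that $(f_1,\dots,f_i)$ is Khovanskii non-degenerate whenever $i=r$ or $P_i\neq P_{i+1}$. Then \eqref{diagonal formula} holds. Moreover, for every fan $\Sigma$ refining the normal fans of all the $P_i$, the number $\al_0(Z)$ equals
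\begin{equation}\label{ray formula}
\min_{v,\,i}\Big\{i+\tfrac{1}{d(v,P_i)}\big(|v|-d(v,P_1)-\cdots-d(v,P_i)\big)\Big\},
\end{equation}
where $v$ ranges over the primitive ray generators of $\Sigma$ and $i$ over the indices with $d(v,P_i)\neq0$.
\end{theorem}

This is \cite[Theorem 1.3]{Lee26a} without its hypothesis i), which asks that for all $i,j$ we have $P_i\subset\epsilon P_j$ for some $\epsilon>0$. Example \ref{example} is a case in which that hypothesis fails.

As in \cite{Lee26a}, the upper bounds for $\al_0(Z)$ follow in a few lines from \cite{CDMO24} and \cite{CDM25}, and the work lies in the lower bounds. Lee proves these on toric orbifold resolutions. His argument uses a birational inequality for a relative minimal exponent \cite[Theorem 1.4]{Lee26a}, which rests on the estimates for $b$-functions in \cite{Lee26b}. It also uses microlocal $b$-functions, Howald's formula for multiplier ideals, and an analysis of the facets of $P(g)$. We need none of these tools, and we do not reprove the birational inequality.

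Instead, we work on $\A^n$ with the defining properties of the $V$-filtration. For a suitable polyhedron $G\supset P(g)$, we show that
$$
x^u\partial_t^\beta\delta_{\mathbf f}\in V^{\lambda-|\beta|}\qquad\text{whenever $\lambda\in\Q_{>0}$ and $(\beta,u)+(1,\dots,1)\in\lambda G$}.
$$
The proof has two steps. First, division by the $f_i$ and their Jacobian minors gives this estimate up to an error that is bounded independently of the monomial. This is the only use of non-degeneracy. Second, an Euler identity, applied to a monomial with the largest error, shows that the error is zero.

The closest precedent for this method is the work of Brian\c{c}on, Granger, Maisonobe, and Miniconi \cite{BGMM89}. They compute Bernstein polynomials of isolated non-degenerate hypersurface singularities by means of Euler fields, a Newton-type filtration, and a division theorem. For such hypersurfaces, the Newton filtration is compared with the $V$-filtration in \cite{Sai88}. The translation of non-degeneracy into integral dependence is also well known (see \cite{Gaf92} and \cite{BA07}). From \cite{Lee26a} we take the polyhedron $G$ and the combinatorial invariant of Section \ref{polyhedra}. The elementary statements \eqref{criterion}, Lemma \ref{convexity}, and Lemma \ref{rays} have counterparts in Sections 8, 4, and 5 of that paper, and we prove them here.

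\subsection{Outline of the paper}

Section \ref{background} states the results that we quote. Section \ref{polyhedra} attaches a number $\eta$ to a tuple of polyhedra, and Section \ref{upper section} shows that $\al_0(Z)\leq\eta$. Section \ref{lower section} proves the reverse inequality under a division hypothesis. We verify this hypothesis and deduce the theorems in Sections \ref{weighted section} and \ref{khovanskii section}.

\subsection{Convention}

We write $\cO=R_{\fm}$. Inequalities between vectors are componentwise, $|y|$ is the sum of the entries of $y$, and $\one=(1,\dots,1)$. The standard basis of $\R^r$ is $e_1,\dots,e_r$, and $e_I=\sum_{i\in I}e_i$.

\section{Background}\label{background}

\subsection{The $V$-filtration}

Let $B=\bigoplus_{\beta\in\Z^r_{\geq0}}\cO\,\partial_t^\beta\delta_{\mathbf f}$ be the stalk at $0$ of the $\mathcal D$-module $B_{\mathbf f}$ associated to the graph embedding of $(f_1,\dots,f_r)$. We write $z^\beta$ for $\partial_t^\beta\delta_{\mathbf f}$ (compare \cite[Section 3]{CDMO24}). Thus $B=\cO[z_1,\dots,z_r]$, and $\partial_{t_i}$ acts as multiplication by $z_i$. The action $\nabla_j$ of the $j$-th coordinate vector field and the action of $t_i$ are
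$$
\nabla_jb=\partial_{x_j}b-(\partial_{x_j}g)\,b\qquad\text{and}\qquad t_ib=f_ib-\partial_{z_i}b,
$$
where $\partial_{x_j}$ and $\partial_{z_i}$ denote ordinary differentiation in $\cO[z_1,\dots,z_r]$. Put $s=-\sum_iz_it_i$.

The $V$-filtration $(V^\lambda)_{\lambda\in\Q}$ on $B$ has the following properties (see \cite{Kas83}, \cite[Section 1]{BMS06}, or \cite[Section 2]{CDMO24}).
\begin{enumerate}
\item[(V1)] It is a decreasing, exhaustive filtration by $\cO$-submodules. For some positive integer $\ell$, it is constant on each interval $(\frac{k-1}{\ell},\frac k\ell]$ with $k\in\Z$.
\item[(V2)] We have $\nabla_jV^\lambda\subset V^\lambda$, $\ t_iV^\lambda\subset V^{\lambda+1}$, and $z_iV^\lambda\subset V^{\lambda-1}$.
\item[(V3)] The operator $s+\lambda$ is nilpotent on $V^\lambda/V^{>\lambda}$, where $V^{>\lambda}=\bigcup_{\lambda'>\lambda}V^{\lambda'}$.
\end{enumerate}

\subsection{The minimal exponent}

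Suppose that $Z$ is a complete intersection of codimension $r$ near $0$. The definition in \cite{CDMO24} reads as follows. If $1\notin V^r$, then $\al_0(Z)=\sup\{\lambda>0\mid 1\in V^\lambda\}$. If $1\in V^r$, then $\al_0(Z)$ is the supremum of the numbers $q+\lambda$, with $q\in\Z_{\geq0}$ and $\lambda\in(r-1,r]\cap\Q$, such that $z^\beta\in V^\lambda$ whenever $|\beta|\leq q$. Hence, for $\eta\in\Q_{>0}$,
\begin{equation}\label{criterion}
z^\beta\in V^{\min\{r,\,\eta-|\beta|\}}\ \text{ for all }\beta\quad\Longrightarrow\quad\al_0(Z)\geq\eta.
\end{equation}
Indeed, if $\eta\leq r$, take $\beta=0$. If $\eta>r$, then $1\in V^r$, and we write $\eta=q+\lambda$ with $q$ and $\lambda$ as above.

The next two results are used only for the upper bound.
\begin{enumerate}
\item[(M1)] If $Z$ is a complete intersection of codimension $r$ in an open neighborhood $U$ of $0$, then $\al(Z\cap U)$ is the minimal exponent of $g$ on $(\A^r\setminus\{0\})\times U$ \cite[Theorem 1.1]{CDMO24}. In particular, $\al_0(Z)\leq\al_{(e_i,0)}(g)$ for every $i$.
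\item[(M2)] Let a nonzero polynomial $h$ define a hypersurface that is singular at $0$. If the variables are given positive weights for which every monomial of $h$ has weight at least $1$, then $\al_0(h)$ is at most the sum of the weights \cite[Proposition 2.1]{CDM25}.
\end{enumerate}

\subsection{Non-degeneracy and arcs}\label{nondeg}

For $v\in\R^n_{>0}$, let $f_i^v$ be the sum of those terms of $f_i$ whose exponent $u$ minimizes $v\cdot u$. The tuple $(f_i)_{i\in I}$ is \emph{Khovanskii non-degenerate} \cite{Kho77} if, for every such $v$, the $f_i^v$ with $i\in I$ define a smooth (possibly empty) subscheme of $(\C^*)^n$ of codimension $|I|$. Equivalently, their Jacobian matrix has rank $|I|$ at each of their common zeros in $(\C^*)^n$.

We will use the curve criterion for integral dependence in the following form.
\begin{enumerate}
\item[(A)] If two ideals $K\subset\fa$ of $\cO$ have the same order along every analytic arc $(\C,0)\to(\C^n,0)$, then $\fa^{k+1}=K\fa^k$ for some $k\geq0$.
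\end{enumerate}
In the ring of convergent power series this is \cite[Th\'eor\`eme 2.1]{LT08} together with \cite[Corollary 1.2.5]{HS06}, and the equality descends to $\cO$ by faithful flatness. It is enough to test arcs none of whose components is identically zero, since an inequality $\ord\fa<\ord K$ persists when terms of order greater than $\ord\fa$ are added to the arc.

\subsection{Cramer's rule}\label{cramer}

Let $D_1,\dots,D_n$ be derivations of $\cO$, and let $l\in I\subset\{1,\dots,r\}$. For $J\subset\{1,\dots,n\}$ with $|J|=|I|$, put $\Delta_J=\det(D_jf_i)_{i\in I,j\in J}$ and $\theta_J=\sum_{j\in J}C_{J,j}D_j$, where $C_{J,j}$ is the cofactor of the entry $D_jf_l$. Expansion along row $l$ gives
\begin{equation}\label{cramer eq}
\theta_J(f_l)=\Delta_J\qquad\text{and}\qquad\theta_J(f_i)=0\ \text{ for }i\in I\setminus\{l\}.
\end{equation}

\section{The combinatorial minimal exponent}\label{polyhedra}

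In Sections \ref{polyhedra}--\ref{lower section} we fix polyhedra $P_i=\Conv(A_i)+\R^n_{\geq0}$, with $A_i\subset\Q^n_{\geq0}\setminus\{0\}$ finite, such that $\supp f_i\subset P_i$ for $1\leq i\leq r$. Let
$$
G=\Conv\Big(\bigcup_{i=1}^r\{e_i\}\times A_i\Big)+\R^{r+n}_{\geq0}.
$$
Then $G\supset P(g)$, with equality if $P_i=P(f_i)$ for all $i$.

We regard $L=(a,v)\in\R^r_{\geq0}\times\R^n_{\geq0}$ as a linear form on $\R^{r+n}$, so that $|L|=L(\one)$. We call $L$ \emph{admissible} if $L\geq1$ on $G$, that is, if $a_i+d(v,P_i)\geq1$ for all $i$. Define
$$
\eta=\inf\{\,|L|\ \mid\ \text{$L=(a,v)$ is admissible and $a_i=0$ for some $i$}\}.
$$

Each of $G,\pi_1(G),\dots,\pi_r(G)$ is a rational polyhedron in an orthant, is stable under adding that orthant, and does not contain $0$. Each is therefore cut out of its orthant by finitely many inequalities $L\geq1$ with nonnegative rational coefficients. The nonnegative forms that are $\geq1$ on $\pi_i(G)$ are exactly the admissible forms with $a_i=0$. It follows that $\eta\in\Q_{>0}$ and
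\begin{equation}\label{eta diagonal}
1/\eta=\min\Big\{t>0\ \big|\ t\one\in\bigcap_{i=1}^r\pi_i^{-1}(\pi_i(G))\Big\}.
\end{equation}

\begin{lemma}\label{convexity}
If $L=(a,v)$ is admissible and $\beta\in\Z^r_{\geq0}$, then $a\cdot\beta+|L|\geq\min\{r+|\beta|,\eta\}$.
\end{lemma}

\begin{proof}
Let $c=\min_ia_i$. The assertion is clear if $c\geq1$. If $c<1$, then $(a-c\one,v)/(1-c)$ is admissible and one of its first $r$ entries is zero. Hence $|L|-cr\geq(1-c)\eta$, and so $a\cdot\beta+|L|\geq c(r+|\beta|)+(1-c)\eta$.
\end{proof}

\begin{lemma}\label{rays}
Suppose that $P_1\supset\cdots\supset P_r$. Let $\Sigma$ be a fan with support $\R^n_{\geq0}$ such that every function $d(\,\cdot\,,P_i)$ is linear on every cone of $\Sigma$. Then $\eta$ equals \eqref{ray formula}.
\end{lemma}

\begin{proof}
Let $\rho$ denote \eqref{ray formula}, and note that $d(v,P_1)\leq\cdots\leq d(v,P_r)$. Given a pair $v,i$ in \eqref{ray formula}, rescale $v$ so that $d(v,P_i)=1$, which does not change the corresponding term. Put $a_p=\max\{0,1-d(v,P_p)\}$ for $1\leq p\leq r$. Then $(a,v)$ is admissible, $a_i=0$, and $|a|+|v|$ equals that term. Thus $\rho\geq\eta>0$.

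Conversely, let $k=\min\{r,\lceil\rho\rceil\}$ and $\gamma=e_1+\cdots+e_{k-1}+(\rho-k+1)e_k$. Then $\gamma\geq0$, $|\gamma|=\rho$, and $\gamma_i\leq1$ for $i<r$. We claim that
$$
|v|\geq\sum_i\gamma_i\,d(v,P_i)\qquad\text{for all }v\in\R^n_{\geq0}.
$$
By linearity, we may assume that $v$ is a ray generator of $\Sigma$. If $d(v,P_k)=0$, the right side vanishes. Otherwise, the inequality says that $\rho$ is at most the term of \eqref{ray formula} indexed by $v,k$. This proves the claim.

Now let $(a,v)$ be admissible with some $a_i=0$. Then $d(v,P_r)\geq1$. We have $a_i+\gamma_id(v,P_i)\geq\gamma_i$ for every $i$: for $i<r$ because $\gamma_i\leq1$, and for $i=r$ because $d(v,P_r)\geq1$. Summing over $i$ and using the claim gives $|a|+|v|\geq\rho$.
\end{proof}

\section{The upper bound for the minimal exponent}\label{upper section}

The argument in this section is that of \cite[Theorem 1.2]{CDM25}.

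\begin{lemma}\label{upper}
If $Z$ is a complete intersection of codimension $r$ near $0$, then $\al_0(Z)\leq\eta$.
\end{lemma}

\begin{proof}
Let $L=(a,v)$ be admissible with $a_i=0$. Take coordinates centered at $(e_i,0)$ by replacing $z_i$ with $z_i-1$. The hypersurface $g=0$ is singular at this point, since $f_1,\dots,f_r\in\fm^2$. Because $a_i=0$, every monomial of $g$ in the new coordinates still has weight at least $1$ for the weights $L$. The same holds for any positive rational weights $L'\geq L$. By (M1) and (M2), we get $\al_0(Z)\leq|L'|$. Now let $L'$ tend to $L$.
\end{proof}

\section{The lower bound for the minimal exponent}\label{lower section}

For $\gamma\in\R^r_{\geq0}$, put $P_\gamma=\sum_i\gamma_iP_i+\R^n_{\geq0}$. For $\gamma\in\Z^r_{\geq0}$, let $E_\gamma\subset\cO$ be the ideal generated by the monomials $x^u$ with $u\in P_\gamma$. By convexity of the $P_i$, we have
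\begin{equation}\label{E}
f_i\in E_{e_i},\qquad E_\gamma E_{\gamma'}\subset E_{\gamma+\gamma'},\qquad E_{\gamma-e_i}\subset E_{\gamma-e_k}\ \text{ if $P_i\supset P_k$ and $\gamma\geq\one$}.
\end{equation}

\begin{definition}\label{division}
We say that \emph{division holds} if there is an integer $N\geq1$ with the following property. For every closed set $I$, every $l\in I$, and every $\gamma\in\Z^r$ with $\gamma\geq N\one$, each $h\in E_\gamma$ can be written as
$$
h=\sum_{i\in I}h_if_i+\xi(f_l),
$$
where $h_i\in E_{\gamma-e_i}$ and $\xi=\sum_j\xi_j\partial_{x_j}$ is a derivation of $\cO$ such that
\begin{enumerate}
\item[i)] $\xi(f_i)=0$ for $i\in I\setminus\{l\}$,
\item[ii)] $\xi_j$ and $\partial_{x_j}\xi_j$ lie in $E_{\gamma-e_l}$ for all $j$, and $\xi(f_p)\in E_{\gamma-e_l+e_p}$ for $p\notin I$.
\end{enumerate}
\end{definition}

Fix a finite set $\cL$ of rational admissible forms with $G=\{y\geq0\mid L(y)\geq1\text{ for all }L\in\cL\}$. For a monomial $m=z^\beta x^u\in B$, write $L(m)=L(\beta,u)$ and put
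$$
\nu_L(m)=L(m)+|L|-|\beta|,\qquad\nu(m)=\min_{L\in\cL}\nu_L(m).
$$

\begin{theorem}\label{lower}
If division holds, then $m\in V^{\nu(m)}$ for every monomial $m\in B$.
\end{theorem}

We first note the consequence that we need.

\begin{corollary}\label{equality}
If division holds and $Z$ is a complete intersection of codimension $r$ near $0$, then $\al_0(Z)=\eta$.
\end{corollary}

\begin{proof}
Lemma \ref{convexity} gives $\nu(z^\beta)\geq\min\{r,\eta-|\beta|\}$. Hence $\al_0(Z)\geq\eta$ by Theorem \ref{lower} and \eqref{criterion}. The reverse inequality is Lemma \ref{upper}.
\end{proof}

For the rest of this section, assume that division holds. Write $g=\sum_\mu g_\mu\mu$, where $\mu$ runs over the monomials of $g$ and $g_\mu\in\C^*$. For $L=(a,v)\in\cL$ and $m=z^\beta x^u$, we have
\begin{equation}\label{increments}
\begin{gathered}
\nu_L(x_jm)-\nu_L(m)=v_j,\qquad\nu_L(z_im)+1-\nu_L(m)=a_i,\\
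\nu_L(\mu m)-\nu_L(m)=L(\mu)-1,
\end{gathered}
\end{equation}
and all three of these numbers are nonnegative. The formulas for $\nabla_j$ and $t_i$ give
\begin{equation}\label{relations}
\begin{gathered}
\nabla_j(x_jm)=(u_j+1)m-(x_j\partial_{x_j}g)m,\qquad-t_i(z_im)=(\beta_i+1)m-(z_i\partial_{z_i}g)m,\\
sm=|\beta|m-gm.
\end{gathered}
\end{equation}
The next two lemmas prove Theorem \ref{lower} up to a bounded error.

\begin{lemma}\label{rees}
There is an integer $c_0$ such that $M_\beta:=E_{\beta+N\one}\,z^\beta$ lies in $V^{-c_0}$ for all $\beta\in\Z^r_{\geq0}$.
\end{lemma}

\begin{proof}
Choose $c_0$ with $z^\beta\in V^{-c_0}$ whenever $|\beta|\leq r$. We argue by induction on $|\beta|$ and, for fixed $|\beta|$, on the number of zero entries of $\beta$. We may assume that $|\beta|>r$, so that $\beta_l\geq2$ for some $l$. The set
$$
I=\{i\mid P_i\supset P_k\text{ for some $k$ with }\beta_k>0\}
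$$
is closed and contains every $k$ with $\beta_k>0$. Let $\gamma=\beta+N\one$, and decompose $h\in E_\gamma$ as in Definition \ref{division}. We show that each resulting summand of $hz^\beta$ lies in $V^{-c_0}$.

For $i\in I$, choose $k$ with $\beta_k>0$ and $P_i\supset P_k$. Then $h_i\in E_{\gamma-e_i}\subset E_{\gamma-e_k}$ by \eqref{E}, so
$$
h_if_iz^\beta=t_iz_k(h_iz^{\beta-e_k})+\beta_ih_iz^{\beta-e_i}\in t_iz_kM_{\beta-e_k}+M_{\beta-e_i},
$$
where the last term is omitted if $\beta_i=0$. This lies in $V^{-c_0}$ by induction and (V2).

By condition i) of Definition \ref{division}, we have
$$
\xi(f_l)z^\beta=\sum_j(\partial_{x_j}\xi_j)z^{\beta-e_l}-\sum_j\nabla_j(\xi_jz^{\beta-e_l})-\sum_{p\notin I}\xi(f_p)z^{\beta-e_l+e_p}.
$$
By condition ii), this lies in $M_{\beta-e_l}+\sum_j\nabla_jM_{\beta-e_l}+\sum_{p\notin I}M_{\beta-e_l+e_p}$. For $p\notin I$ we have $\beta_p=0$. Since $\beta_l\geq2$, the vector $\beta-e_l+e_p$ has fewer zero entries than $\beta$. So induction and (V2) apply again.
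\end{proof}

\begin{lemma}\label{bounded}
There is a rational number $c$ such that $m\in V^{\nu(m)-c}$ for every monomial $m\in B$.
\end{lemma}

\begin{proof}
Fix a monomial $x^q\in E_{N\one}$. Put $c_1=\max_{L\in\cL}(L(x^q)+|L|)$ and $c=c_0+c_1+r$.

First suppose that $x^q$ divides $m$, say $m=z^\beta x^{u+q}$. Let $\lambda=\min_{L\in\cL}L(\beta,u)$, so that $\nu(m)\leq\lambda-|\beta|+c_1$. There is $\gamma\in\R^r$ with
$$
0\leq\gamma\leq\beta,\qquad|\gamma|=\lambda,\qquad u\in P_\gamma.
$$
Indeed, for $\lambda>0$ this restates $(\beta,u)\in\lambda G$, and for $\lambda=0$ we take $\gamma=0$. Let $\beta'$ be obtained by rounding down the entries of $\gamma$. Then $x^u\in E_{\beta'}$ and $|\beta'|\geq\lambda-r$. Lemma \ref{rees} and (V2) give
$$
m\in z^{\beta-\beta'}M_{\beta'}\subset V^{|\beta'|-|\beta|-c_0}\subset V^{\nu(m)-c}.
$$

For an arbitrary monomial $m=z^\beta x^u$, we use induction on $\sum_j\max\{0,q_j-u_j\}$. We have just treated the case where this sum is zero. Suppose that $u_j<q_j$. By \eqref{relations}, $(u_j+1)m$ is the sum of $\nabla_j(x_jm)$ and a linear combination of monomials $\mu m$ with $x_j\mid\mu$. The induction hypothesis applies to $x_jm$ and to these $\mu m$, and by \eqref{increments} their values of $\nu$ are at least $\nu(m)$. Hence $m\in V^{\nu(m)-c}$.
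\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
After replacing $\ell$ in (V1) by a multiple, we may assume that $\nu$ takes values in $\frac1\ell\Z$. Let $c$ be the least element of $\frac1\ell\Z_{\geq0}$ for which the conclusion of Lemma \ref{bounded} holds. Suppose that $c>0$.

Call a monomial $m$ \emph{critical} if $m\notin V^{>\nu(m)-c}$. Since $V^{>\nu(m)-c}=V^{\nu(m)-c+1/\ell}$, critical monomials exist by the minimality of $c$. Choose a critical $m$ for which the set
$$
T(m)=\{L\in\cL\mid\nu_L(m)=\nu(m)\}
$$
has the fewest elements. Fix $L=(a,v)\in T(m)$ and put $\lambda=\nu(m)-c$. A linear combination of the relations \eqref{relations} gives the Euler identity
\begin{equation}\label{euler}
(s+\nu_L(m))\,m=\sum_jv_j\nabla_j(x_jm)-\sum_ia_it_i(z_im)+\sum_\mu(L(\mu)-1)g_\mu\,\mu m.
\end{equation}

We claim that the right side lies in $V^{>\lambda}$. Let $m'$ be the monomial $x_jm$, $z_im$, or $\mu m$ in a term with nonzero coefficient. Put $\epsilon=1$ if $m'=z_im$, and $\epsilon=0$ otherwise. By \eqref{increments}, we have $\nu_{L'}(m')+\epsilon\geq\nu_{L'}(m)$ for all $L'\in\cL$. The inequality is strict for $L'=L$, because the coefficient is nonzero. If $\nu(m')+\epsilon>\nu(m)$, then $m'\in V^{\nu(m')-c}\subset V^{>\lambda-\epsilon}$. Otherwise, $\nu(m')+\epsilon=\nu(m)$ and $T(m')\subset T(m)\setminus\{L\}$. Then $m'$ is not critical, so again $m'\in V^{>\lambda-\epsilon}$. The claim now follows from (V2).

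Thus $s+\lambda$ acts on the nonzero class of $m$ in $V^\lambda/V^{>\lambda}$ as multiplication by $-c\neq0$. This contradicts (V3), so $c=0$.
\end{proof}

\section{The semi-quasihomogeneous case}\label{weighted section}

In this section $R$ is graded by $\deg x_j=w_j$. For $\delta\in\Z$, let $W_\delta\subset\cO$ be the ideal generated by the monomials of degree at least $\delta$. Then $W_\delta W_{\delta'}\subset W_{\delta+\delta'}$ and $\partial_{x_j}W_\delta\subset W_{\delta-w_j}$. We will use the following standard fact twice.

\begin{lemma}\label{nakayama}
Let $F_1,\dots,F_k$ be polynomials with $F_i\in W_{\delta_i}$. Suppose that their components of degrees $\delta_1,\dots,\delta_k$, respectively, have no common zero in $\A^n\setminus\{0\}$. Then $W_\delta=\sum_iF_iW_{\delta-\delta_i}$ for $\delta\gg0$.
\end{lemma}

\begin{proof}
Denote the sum by $K_\delta$, so that $K_{\delta+1}\subset K_\delta\subset W_\delta$. By the Nullstellensatz, the homogeneous ideal generated by the given components contains all monomials of large degree. Hence $W_\delta=K_\delta+W_{\delta+1}$ for $\delta\gg0$. Iterating, we get $W_\delta=K_\delta+W_{\delta'}$ for all $\delta'>\delta$. Since $W_{\delta'}\subset\fm W_\delta$ for large $\delta'$, Nakayama's lemma gives $W_\delta=K_\delta$.
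\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Choose $n-r$ homogeneous polynomials of positive degree that cut $V(\bar f_1,\dots,\bar f_r)$ down to the origin. By Lemma \ref{nakayama}, they generate together with $f_1,\dots,f_r$ an ideal of finite colength in $\cO$. Hence $Z$ is a complete intersection of codimension $r$ near $0$.

Take $P_i=\{u\in\R^n_{\geq0}\mid w\cdot u\geq d_i\}$. Then $E_\gamma=W_{\gamma\cdot d}$, where $d=(d_1,\dots,d_r)$, and the closed sets are the sets $\{1,\dots,i\}$ with $i=r$ or $d_i<d_{i+1}$. We check that division holds.

Let $I$ be closed and let $l\in I$. We use the notation of Section \ref{cramer} with $D_j=\partial_{x_j}$, and put $\delta_J=\sum_{i\in I}d_i-\sum_{j\in J}w_j$. Then $\Delta_J\in W_{\delta_J}$, and its component of degree $\delta_J$ is the corresponding Jacobian minor of $(\bar f_i)_{i\in I}$. By hypothesis and homogeneity, these minors and the $\bar f_i$ with $i\in I$ have no common zero outside the origin. So by Lemma \ref{nakayama}, if $\delta=\gamma\cdot d$ is large, every $h\in E_\gamma$ has the form
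$$
h=\sum_{i\in I}h_if_i+\sum_Jb_J\Delta_J,\qquad h_i\in W_{\delta-d_i}=E_{\gamma-e_i},\quad b_J\in W_{\delta-\delta_J}.
$$
Put $\xi=\sum_Jb_J\theta_J$. By \eqref{cramer eq}, the second sum is $\xi(f_l)$ and condition i) of Definition \ref{division} holds. Since $C_{J,j}\in W_{\delta_J-d_l+w_j}$, we have $\xi_j\in W_{\delta-d_l+w_j}$, which gives condition ii). Thus division holds, and $\al_0(Z)=\eta$ by Corollary \ref{equality}.

Finally, $d(v,P_i)=d_i\min_j(v_j/w_j)$. These functions are linear on the cones of the star subdivision of $\R^n_{\geq0}$ at $w$, and they vanish on all of its rays except the one through $w$. Lemma \ref{rays} now gives the stated formula.
\end{proof}

\section{The Khovanskii non-degenerate case}\label{khovanskii section}

In this section we take $P_i=P(f_i)$, so that $G=P(g)$.

\begin{proof}[Proof of Theorem \ref{khovanskii}]
By Corollary \ref{equality} and \eqref{eta diagonal}, it is enough to show that division holds. Let $I$ be closed and let $l\in I$. We use the notation of Section \ref{cramer} with $D_j=x_j\partial_{x_j}$. These derivations preserve monomial ideals. Hence $D_jf_i\in E_{e_i}$, $\Delta_J\in E_{e_I}$, and $C_{J,j}\in E_{e_I-e_l}$. Consider the ideals
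$$
K=\sum_{i\in I}f_iE_{e_I-e_i}+\sum_J\Delta_J\cO\ \subset\ \fa=E_{e_I}.
$$

Take an arc $x_j=\zeta_j\tau^{v_j}+\cdots$ with $\zeta\in(\C^*)^n$ and $v\in\Z^n_{>0}$. Along it, $E_\gamma$ has order $\sum_i\gamma_id(v,P_i)$. The coefficients of $\tau^{d(v,P_i)}$ in $f_i$ and $D_jf_i$ are $f_i^v(\zeta)$ and $(D_jf_i^v)(\zeta)$. If $f_i^v(\zeta)\neq0$ for some $i\in I$, then $f_iE_{e_I-e_i}$ has the same order as $\fa$. Otherwise, by non-degeneracy, some $\Delta_J$ has the same order as $\fa$. In both cases $\ord K=\ord\fa$, so (A) gives $\fa^{k+1}=K\fa^k$ for some $k$.

Next, if $\gamma_i\geq\#\supp f_i$ for all $i$, then $E_\gamma\subset\fa E_{\gamma-e_I}$. Indeed, a lattice point $u\in P_\gamma$ satisfies $u\geq\sum_i\sum_{y\in\supp f_i}\lambda_{i,y}\,y$ with $\lambda_{i,y}\geq0$ and $\sum_y\lambda_{i,y}=\gamma_i$. For each $i\in I$ there is $y_i\in\supp f_i$ with $\lambda_{i,y_i}\geq1$, and then $u-\sum_{i\in I}y_i\in P_{\gamma-e_I}$.

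If all entries of $\gamma$ are large, we may apply this $k+1$ times, and we obtain
$$
E_\gamma\subset\fa^{k+1}E_{\gamma-(k+1)e_I}=K\fa^kE_{\gamma-(k+1)e_I}\subset KE_{\gamma-e_I}.
$$
Thus every $h\in E_\gamma$ has the form
$$
h=\sum_{i\in I}h_if_i+\sum_Jb_J\Delta_J,\qquad h_i\in E_{\gamma-e_i},\quad b_J\in E_{\gamma-e_I}.
$$
Put $\xi=\sum_Jb_J\theta_J$. By \eqref{cramer eq}, the second sum is $\xi(f_l)$ and condition i) of Definition \ref{division} holds. Moreover, $\xi=\sum_jc_jD_j$ with $c_j\in E_{\gamma-e_l}$. Condition ii) follows, since $\xi_j=x_jc_j$, $\ \partial_{x_j}\xi_j=c_j+D_jc_j$, and $\xi(f_p)=\sum_jc_jD_jf_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
The closed sets are the sets $\{1,\dots,i\}$ with $i=r$ or $P_i\neq P_{i+1}$, so Theorem \ref{khovanskii} applies. This gives \eqref{diagonal formula}, that is, $\al_0(Z)=\eta$. Since $\Sigma$ refines the normal fan of $P_i$, the function $d(\,\cdot\,,P_i)$ is linear on its cones. The second assertion therefore follows from Lemma \ref{rays}.
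\end{proof}

\begin{example}\label{example}
Let $f_1=x_1^2+x_2^2+x_3^2$ and $f_2=x_3\big((x_1+x_2^2)^2+x_3^3\big)$. The polynomial $f_1$ is irreducible and vanishes at $(0,\sqrt{-1},1)$, where $f_2$ does not, so $Z$ has codimension $2$. Also, $P_1\supset P_2$ and $f_1$ is non-degenerate.

The pair $(f_1,f_2)$ is non-degenerate as well. If $v_1=\min_jv_j$, then $f_2^v$ is a monomial. So the only case in which neither initial form is a monomial is $v_2=v_3=\frac23v_1$. The initial forms are then $x_2^2+x_3^2$ and $x_3(x_1^2+x_3^3)$, and their Jacobian determinant with respect to $x_1,x_2$ has no zero on the torus.

The form $L=\big((\frac13,0),(\frac13,\frac13,\frac13)\big)$ is admissible, so $\eta\leq\frac43$. On the other hand, $\one=(\frac13,1,\frac23)+\frac13(2,0,1)$ lies in $P_1+\frac13P_2$. Hence every admissible $(a,v)$ satisfies
$$
|a|+|v|\geq a_1+d(v,P_1)+\tfrac13\big(a_2+d(v,P_2)\big)\geq\tfrac43.
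$$
By Theorem \ref{nested}, we have $\al_0(Z)=\frac43$.

These equations do not satisfy the hypotheses of \cite[Theorem 1.2]{Lee26a}, because $f_2^{(2,1,2)}=x_3(x_1+x_2^2)^2$ is singular on the torus. They do not satisfy those of \cite[Theorem 1.3]{Lee26a} either, because $(2,0,0)\in P_1$ lies in no $\epsilon P_2$ with $\epsilon>0$.
\end{example}

\end{document}
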